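\documentclass[abstracton,paper=a4,fontsize=11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2cm,includefoot]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sd}{{\mathbb S^{d-1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\La}{\mathcal L}
\newcommand{\me}{\mathcal S}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stability and attraction of equilibria of the spatially inhomogeneous Vicsek-BGK equation for arbitrary mass}
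\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merino-Aceituno, Schmeiser and Winter proved local stability of the von Mises equilibria of the Vicsek-BGK equation for large Knudsen numbers and for noncritical masses up to slightly above the bifurcation point. We prove stability for every mass, under a condition on the Knudsen number which is optimal up to a constant factor, and we find the sharp constant at the bifurcation. We then remove the smallness assumption: every bounded initial datum leads to a global solution converging to an equilibrium, if the Knudsen number exceeds a multiple of a power of its size. In planar symmetry all finite entropy solutions converge, under a condition involving only the mass. Without symmetry the restriction on the size cannot be dropped in general, since in dimensions $d\ge6$ smooth solutions can blow up for every mass and every Knudsen number.
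\end{abstract}

\section{Introduction}

\paragraph{The Vicsek-BGK equation} is a kinetic relative of the Vicsek model \cite{Vicsek}. Particles fly along straight lines and, at random times, draw a new direction from a distribution centred at the local mean direction. Their density $F(t,x,\omega)\ge0$, with $x\in\T^d$, $\omega\in\Sd$, $d\ge2$, solves
\begin{equation}\label{BGK}
 \partial_tF+\gamma\,\omega\cdot\nabla_xF=\rho_FM_{J_F}-F\,,\qquad F(0)=F^\circ\,,
\end{equation}
where $\gamma>0$ is the Knudsen number and
\[
 \rho_F=\int_\Sd F\ud\omega\,,\qquad J_F=\int_\Sd\omega F\ud\omega\,,\qquad
 M_J(\omega)=\frac{e^{\omega\cdot J}}{\int_\Sd e^{\omega'\cdot J}\ud\omega'}\,.
\]
The torus $\T^d=\R^d/2\pi\Z^d$ carries the normalized Lebesgue measure, and a bar denotes the average over $\T^d$. The second parameter of the problem is the conserved mass $\mu=\overline{\rho_F}>0$. We write $U=(\rho,J)=(\rho_F,J_F)$ and $G(U)=\rho M_J$. Solutions are understood in the mild sense:
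\begin{equation}\label{mild}
 F(t,x,\omega)=e^{-t}F^\circ(x-\gamma t\omega,\omega)+\int_0^te^{-s}\,G\big(U(t-s,x-\gamma s\omega)\big)(\omega)\ud s\,.
\end{equation}

\paragraph{Homogeneous equilibria -- earlier work:}
The function $\mu M_J$ is a steady state if and only if $L=|J|$ solves $L=\mu\cc(L)$, where $\cc(L)=\int_\Sd\omega_1M_{Le_1}\ud\omega$. For $\mu\le d$ the only solution is $L_\mu:=0$. For $\mu>d$ there is in addition exactly one positive solution $L_\mu$ (see \cite{DFL,FL} and Appendix A). The equilibria which are stable for the spatially homogeneous problem are those with $J$ in
\[
 \me(\mu):=\{J\in\R^d:\ |J|=L_\mu\}\,.
\]
The main theorem of Merino-Aceituno, Schmeiser and Winter \cite{MSW} states that they are locally exponentially stable for \eqref{BGK}, in a Sobolev norm, provided that
\begin{equation}\label{old}
 \gamma\ge\gamma_{min}\,,\qquad \mu\le d+\kappa\,,\qquad \mu\ne d\,,
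\end{equation}
for some $\gamma_{min},\kappa>0$. These authors observe that an $L^2$ estimate, available for $\mu\le d$, could be used to treat all $\gamma>0$. They also construct global weak solutions. They leave open the boundedness of large solutions and the possibility of blow-up, and they suggest global attraction as a conjecture.

For the Fokker-Planck version of the model, Bouin and Frouvelle \cite{BF} prove local stability of the isotropic state for $\mu<d$, on any torus and in the whole space. Gu and He \cite{GH} study mixing and the phase transition for smooth nonlocal interactions. In the physics literature, ordered states of related kinetic models are known to be unstable under long longitudinal waves close to the transition \cite{BDG,Ihle}.

\paragraph{Results -- methods -- open problems:}
We extend the theorem of \cite{MSW} with respect to both the parameters and the data.
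\begin{itemize}
\item The conditions \eqref{old} are replaced by $\gamma^2\ge C_d\,\mu L_\mu$. This allows every mass, including the critical one. The conclusion is false for $\gamma^2\le c_d\,\mu L_\mu$, and the two constants match as $\mu\to d+$.
\item Closeness to equilibrium is not needed. Data of size $K\ge1$ produce global, bounded, convergent solutions as soon as $\gamma\ge CK^N$.
\item In planar symmetry, the set of homogeneous equilibria attracts all finite entropy solutions when $\gamma$ is large in terms of the mass alone.
\item For strong solutions without symmetry such a statement is false if $d\ge6$, because of finite time blow-up.
\end{itemize}
The main obstacle is that $M_J$ concentrates for large $|J|$, which weakens the mixing by free transport. Lemma \ref{lem:osc}, a velocity averaging estimate in the spirit of \cite{GLPS}, quantifies this effect with the correct dependence on $|J|$. As in \cite{MSW}, the linearized problem is treated mode by mode through its moments. For large data we use the method of Vidav \cite{Vidav} and Guo \cite{Guo} of passing from $L^2$ to $L^\infty$ by iterating Duhamel's formula. In the planar case an entropy-like functional of the position density substitutes for the missing H-theorem.

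Three questions are not settled here:
\begin{itemize}
\item the exact stability threshold away from the bifurcation;
\item the convergence of all weak solutions without symmetry, for $\gamma$ large in terms of $\mu$ only;
\item the possibility of blow-up for $2\le d\le5$.
\end{itemize}

The theorems are stated in Section \ref{sec:main}. Sections \ref{sec:lin} and \ref{sec:small} deal with the linearized equation and with small perturbations. Large data, planar solutions and blow-up follow in Sections \ref{sec:large}--\ref{sec:blow}. Two appendices contain properties of the von Mises distribution and the averaging lemma.

\section{Main results}\label{sec:main}

We use the spaces $H^m_x:=H^m(\T^d;L^2(\Sd))$ and $\X$, the latter with the norm
\[
 \|F\|_\X:=\int_\Sd\esssup_{x\in\T^d}|F(x,\omega)|\ud\omega\,.
\]
The space $\X$ contains all bounded functions, and it contains $H^m_x$ for $m>d/2$.

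\subsection*{Stability threshold for the linearized equation}

Linearizing \eqref{BGK} at $\mu M_\J$, $\J\in\me(\mu)$, gives $\partial_tf=\La f$ with
\[
 \La f=-\gamma\,\omega\cdot\nabla_xf+\rho_fM_\J+\mu J_f\cdot\nabla_JM_\J-f\,.
\]
We consider two properties of the pair $(\mu,\gamma)$.
\begin{itemize}
\item[(S)] There are $\lambda,C>0$ such that $\|e^{t\La}f\|_{H^m_x}\le Ce^{-\lambda t}\|f\|_{H^m_x}$ for all $\J\in\me(\mu)$, $t,m\ge0$, and $f\in H^m_x$ with $\overline f=0$.
\item[(U)] $\mu>d$, and for $\J=L_\mu e_1$ the operator $\La$ has an eigenfunction $e^{ix_1}\varphi(\omega)$ whose eigenvalue has positive real part.
\end{itemize}

\begin{theorem}[Stability threshold]\label{th:lin}
There are constants $c_d,C_d>0$, depending only on $d$, such that for all $\mu,\gamma>0$:
\begin{itemize}
\item[a)] If $\gamma^2\ge C_d\,\mu L_\mu$, then {\rm(S)} holds. For $\mu\le d$ this is no restriction on $\gamma$.
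\item[b)] If $\gamma^2\le c_d\,\mu L_\mu$, then {\rm(U)} holds.
\item[c)] For each $\eta\in(0,1)$ there is $\kappa=\kappa(d,\eta)>0$ such that, for $d<\mu\le d+\kappa$, {\rm(S)} holds if $\gamma^4\ge(1+\eta)b_d(\mu-d)$, and {\rm(U)} holds if $\gamma^4\le(1-\eta)b_d(\mu-d)$. Here
\[
 b_d=\frac{d(d+2)^3}{4(d-1)^2}\,.
\]
\end{itemize}
\end{theorem}

The critical Knudsen number is therefore of order $(\mu-d)^{1/4}$ near the bifurcation, and of order $\mu$ for large mass.

\subsection*{Nonlinear stability for every mass}

We first record the standard local theory (compare \cite{MSW}).

\begin{lemma}[Local existence]\label{lem:loc}
For $0\le F^\circ\in\X$ there is a unique maximal solution $F\ge0$ with $\|F(t)\|_\X$ locally bounded on $[0,T_*)$. It conserves mass, and $\rho$ is unbounded if $T_*<\infty$. If $\|F^\circ\|_\X\le K$, then $\|F(t)\|_\X\le2K$ up to a time $\tau(K)>0$. If $F^\circ\in H^m_x$ with $m>d/2$, then $F\in C([0,T_*);H^m_x)$.
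\end{lemma}

\begin{theorem}[Local stability and instability]\label{th:small}
Let $m>d/2$.
\begin{itemize}
\item[a)] Let $\gamma^2\ge C_d\,\mu L_\mu$ or, more generally, let {\rm(S)} hold. Then there are $\eps_0,\hat\lambda,C>0$ with the following property. If $F^\circ\ge0$ has mass $\mu$ and $\eps:=\|F^\circ-\mu M_{J_1}\|_{H^m_x}<\eps_0$ for some $J_1\in\me(\mu)$, then $T_*=\infty$, and there is $J_\infty\in\me(\mu)$ with $|J_\infty-J_1|\le C\eps$ and
\[
 \|F(t)-\mu M_{J_\infty}\|_{H^m_x}\le
 \begin{cases}C\eps\, e^{-\hat\lambda t}\,,&\mu\ne d\,,\\ C\eps\,(1+\eps^2t)^{-1/2}\,,&\mu=d\,.\end{cases}
\]
\item[b)] Let $\gamma^2\le c_d\,\mu L_\mu$ or, more generally, let {\rm(U)} hold. Then there are $\eta>0$ and nonnegative data of mass $\mu$, arbitrarily close to $\mu M_{L_\mu e_1}$ in $H^m_x$, whose solutions satisfy $\|F(t)-\overline F(t)\|_{H^m_x}\ge\eta$ at some time $t<T_*$.
\end{itemize}
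\end{theorem}

\begin{remark}
The rate $t^{-1/2}$ is optimal. For $\mu=d$, homogeneous solutions satisfy $|J|'=-|J|^3/(d(d+2))+O(|J|^5)$, by Lemma \ref{lem:vM}.
\end{remark}

\subsection*{Convergence to equilibrium for large data}

\begin{theorem}[Large data]\label{th:large}
There are $C,N>0$, depending only on $d$, such that the following holds. Let $K\ge1$ and
\[
 F^\circ\ge0\,,\qquad\|F^\circ\|_\X\le K\,,\qquad\gamma\ge CK^N\,.
\]
Then $T_*=\infty$ and $\|F(t)-\overline F(t)\|_\X\le C_Ke^{-t/2}$, with $C_K$ depending only on $d$ and $K$. There is $J_\infty\in\me(\mu)\cup\{0\}$ such that $F(t)\to\mu M_{J_\infty}$ in $\X$, exponentially if $\mu\ne d$ and at the rate $t^{-1/2}$ if $\mu=d$. If $F^\circ\in H^m_x$ with $m>d/2$, the same convergence holds in $H^m_x$.

Moreover, for a fixed datum with $\mu>d$ and $\overline{J_{F^\circ}}\ne0$, we have $J_\infty\in\me(\mu)$ for all sufficiently large $\gamma$, and $J_\infty\to L_\mu\overline{J_{F^\circ}}/|\overline{J_{F^\circ}}|$ as $\gamma\to\infty$.
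\end{theorem}

\begin{remark}
The case $J_\infty=0$ does occur for $\mu>d$, namely for data invariant under $(x,\omega)\mapsto(-x,-\omega)$. We have not optimized the exponent $N$.
\end{remark}

\subsection*{Global attraction in planar symmetry}

A \emph{finite entropy solution} is a mild solution $0\le F\in C([0,\infty);L^1(\T^d\times\Sd))$ for which $\iint F\log(1+F)\ud\omega\ud x$ is bounded on bounded time intervals. By \cite{MSW}, one exists whenever $F^\circ\ge0$ and $F^\circ(1+|\log F^\circ|)$ is integrable. It is constructed as a limit of solutions of uniquely solvable, translation invariant problems. It is therefore independent of $x_2,\dots,x_d$ if $F^\circ$ is.

\begin{theorem}[Planar solutions]\label{th:planar}
For every $\mu>0$ there is $\gamma_1=\gamma_1(d,\mu)$ such that, for $\gamma\ge\gamma_1$, every finite entropy solution $F(t,x_1,\omega)$ of mass $\mu$ converges in $L^1(\T^d\times\Sd)$ to $\mu M_{J_\infty}$, for some $J_\infty\in\me(\mu)\cup\{0\}$.
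\end{theorem}

\subsection*{Blow-up of strong solutions}

In high dimensions, the condition on $\gamma$ in Theorem \ref{th:large} has to involve more than the mass.

\begin{theorem}[Blow-up]\label{th:blow}
Let $d\ge6$ and $\mu,\gamma>0$, and let $r_0>0$ be small enough in terms of $d,\mu,\gamma$. Let $F^\circ\ge0$ be a smooth function of $|x|$ alone, with mass $\mu$ and support in $\{2r_0\le|x|\le3r_0\}$. Then $T_*\le9r_0/\gamma$.
\end{theorem}

\section{The linearized equation}\label{sec:lin}

The operator $\La$ acts separately on the modes $f=e^{ik\cdot x/\gamma}M_\J(\omega)h(\omega)$, $k\in\gamma\Z^d$. We shall allow arbitrary $k\in\R^d$, so that after a rotation of $\omega$ and $k$ we may assume $\J=Le_1$, $L=L_\mu$. We write $M=M_{Le_1}$ and $\av h=\int hM\ud\omega$, and $\|\cdot\|$ is the norm of $L^2(M\mathrm d\omega)$. Let
\begin{equation}\label{coeff}
 \cc=\av{\omega_1}\,,\qquad\sigma^2=\av{(\omega_1-\cc)^2}\,,\qquad\theta=\mu\sigma^2\,,\qquad\beta=L\sigma\,.
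\end{equation}
An orthonormal basis of the affine functions is given by
\begin{equation}\label{basis}
 \xi_0=1\,,\qquad\xi_1=\frac{\omega_1-\cc}\sigma\,,\qquad\xi_j=\frac{\omega_j}{\av{\omega_j^2}^{1/2}}\,,\quad 2\le j\le d\,.
\end{equation}
We set $h_j=\av{h\xi_j}$, $Ph=\sum_jh_j\xi_j$ and $h^\perp=h-Ph$. Since $\nabla_JM=(\omega-\cc e_1)M$, the equation for a mode reads
\[
 \partial_th=B_kh:=\K h-(1+ik\cdot\omega)h\,,\qquad\K h=\av h+\mu\av{\omega h}\cdot(\omega-\cc e_1)\,.
\]
For $\mu>d$, Lemma \ref{lem:vM} gives $\av{\omega_j^2}=1/\mu$ for $j\ge2$, $0<\theta<1$ and $\beta\le C$. Hence
\begin{equation}\label{K}
 \K h=\begin{cases}h_0+\frac\mu d\,(Ph-h_0)\,,&\mu\le d\,,\\ Ph+\big(\beta h_0-(1-\theta)h_1\big)\xi_1\,,&\mu>d\,.\end{cases}
\end{equation}
In particular $\K=P\K P$, and $\|\K\|$ is bounded uniformly in $\mu$. The bounded operator $B_k$ is a finite rank perturbation of a multiplication operator. By the analytic Fredholm theorem, its spectrum in $\{\Re z>-1\}$ consists of isolated eigenvalues. The corresponding eigenfunctions $h=\K h/(1+z+ik\cdot\omega)$ are smooth.

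\subsection*{Stable modes}

\begin{lemma}\label{lem:high}
There are $R_d,C>0$, depending only on $d$, such that $\|e^{tB_k}\|\le Ce^{-t/2}$ for $|k|\ge R_d(1+L)$.
\end{lemma}

\begin{proof}
Duhamel's formula reads
\begin{equation}\label{volt}
 h(t)=e^{-t(1+ik\cdot\omega)}h(0)+\int_0^te^{-s(1+ik\cdot\omega)}P\K Ph(t-s)\ud s\,.
\end{equation}
By \eqref{fourier} and Lemma \ref{lem:vM}\,c), the matrix entries of $Pe^{-isk\cdot\omega}P$ satisfy
\[
 \big|\av{\xi_j\xi_l\,e^{-isk\cdot\omega}}\big|\le C\Big(\frac{1+L}{s|k|}\Big)^{1/3}.
\]
Thus $\int_0^\infty e^{-s/2}\|Pe^{-isk\cdot\omega}P\K\|\ud s\le1/2$ if $R_d$ is large. Applying $P$ to \eqref{volt} gives $\|Ph(t)\|\le2e^{-t/2}\|h(0)\|$. The claim follows by inserting this into \eqref{volt}.
\end{proof}

Close to the bifurcation much smaller wave numbers have to be treated. We set
\[
 a_d:=\frac{\sqrt d\,(d+2)}{2(d-1)}\,.
\]

\begin{lemma}\label{lem:low}
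The operator $B_k$ has no eigenvalue with $\Re z\ge0$ in the following cases:
\begin{itemize}
\item[a)] $\mu\le d$ and $k\ne0$;
\item[b)] $a>a_d$, $0<L\le\ell$ and $|k|^2\ge aL$, where $\ell=\ell(a,d)>0$ is small enough.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B_kh=zh$ with $\|h\|=1$ and $\Re z\ge0$.

a) Here $\K$ is self-adjoint with $\K\le\Id$, and $\Re z=-\|(\Id-\K)^{1/2}h\|^2$. Hence $\K h=h$ and $(z+ik\cdot\omega)h=0$, which is impossible for $k\neq0$.

b) Suppose that such eigenpairs exist along a sequence with $L\to0$ and $|k|^2\ge aL$. We pass to subsequences without further notice. The weight $M$ and the functions $\xi_j$ converge uniformly to their values at $L=0$. By Lemma \ref{lem:vM}, $\beta/L\to d^{-1/2}$ and $\|\K-P\|=O(L)$. By Lemma \ref{lem:high}, $k$ is bounded, and hence so is $z$. Taking the scalar product of the eigenvalue equation with $h$ and using \eqref{K}, we find
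\begin{equation}\label{energy}
 \|h^\perp\|^2\le\Re z+\|h^\perp\|^2+(1-\theta)|h_1|^2\le\beta|h_0||h_1|\,.
\end{equation}
Thus $h$ converges to an affine function $g$ of norm one, and $(z+ik\cdot\omega)h=(\K-\Id)h\to0$. This forces $k\to0$ and $z\to0$. Let $k/|k|\to e$. The two components of the eigenvalue equation are
\[
 zPh+iP(k\cdot\omega)h=(\K-P)h=O(|k|^2)\,,\qquad(1+z)h^\perp=-i(\Id-P)(k\cdot\omega)h\,.
\]
We divide by $|k|$, pass to the limit and use \eqref{energy}. With all objects now taken at $L=0$, there is $s\in\mathbb C$ such that
\begin{equation}\label{limit}
 P(e\cdot\omega)g=sg\,,\qquad\|(\Id-P)(e\cdot\omega)g\|^2\le\frac{|g_0||g_1|}{a\sqrt d}\,.
\end{equation}
If $g_0=0$, then $(e\cdot\omega-s)g=0$, which is impossible. So $g=g_0+b\cdot\omega$ with $g_0\ne0$, and the first relation means $sb=g_0e$ and $sg_0=e\cdot b/d$. Therefore $s^2=1/d$ and $g=g_0(1+e\cdot\omega/s)$, with $|g_1|^2\le|g_0|^2=1/2$. Since $\av{\omega_1^4}=3/(d(d+2))$, the inequality in \eqref{limit} implies
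\[
 \frac{d-1}{d(d+2)}=\frac d2\Big(\av{\omega_1^4}-\frac1{d^2}\Big)\le\frac1{2a\sqrt d}\,.
\]
This says $a\le a_d$, a contradiction.
\end{proof}

\subsection*{Unstable modes}

Let $\mu>d$. We consider wave vectors $ke_1$, where now $k>0$ is a scalar. For $\Im s>-1/k$ define
\[
 X=\omega_1-s\,,\qquad\phi=1+\mu s(\omega_1-\cc)\,,\qquad D(s,k)=\Big\langle\frac{X\phi}{1+ikX}\Big\rangle\,.
\]
Suppose that $D(s,k)=0$, and let $h=\phi/(1+ikX)$. Then $\av{Xh}=0$, hence $\av h=\av\phi=1$ and $\av{\omega h}=se_1$. This gives $\K h=\phi$, that is,
\begin{equation}\label{eig}
 B_{ke_1}h=-iks\,h\,.
\end{equation}
Zeros with $\Im s>0$ thus produce growing modes. The main point is to bound the wave numbers of real zeros from below.

\begin{lemma}\label{lem:neutral}
There is $c_d>0$ such that $k^2>c_d\,\mu L$ whenever $k>0$ and $D(\cdot,k)$ has a real zero. For $a<a_d$ and $L$ small enough in terms of $a$ and $d$, such $k$ also satisfy $k^2>aL$.
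\end{lemma}

\begin{proof}
Let $s$ be a real zero and $W=(1+k^2X^2)^{-1}$. Then
\begin{equation}\label{neutral}
 \av{X\phi W}=0\,,\qquad\av{X^2\phi W}=0\,,\qquad\av{X\phi^2W}=0\,.
\end{equation}
The first two identities are the real and imaginary parts of $D=0$. The third follows from them because $\phi$ is an affine function of $X$. It shows that $X$ changes sign, so $|s|<1$. The first identity and $1-W=k^2X^2W$ give
\begin{equation}\label{neutral2}
 \cc-(1-\theta)s=\av{X\phi}=k^2\av{X^3\phi W}\,.
\end{equation}

\emph{Bounded $L$.} By Lemma \ref{lem:vM}\,a), the left hand side of \eqref{neutral2} is at least $\cc(L)(1-\mm'(L))$. On any bounded interval this is bounded below by a positive multiple of $L$. The right hand side is at most $8(1+\mu)k^2$. Hence $k^2/(\mu L)$ is bounded away from zero for bounded $L$.

\emph{Small $L$.} Consider a sequence with $L\to0$, $k^2/L\to a_*<\infty$ and $s\to s_*$. Then $W\to1$ and $\phi\to1+ds_*\omega_1$. The second identity in \eqref{neutral} becomes $1/d-s_*^2=0$. Dividing \eqref{neutral2} by $L$, we get in the limit
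\[
 \frac1d=a_*\Big(2s_*^3-\frac{3s_*}d+\frac{3s_*}{d+2}\Big)=a_*s_*\,\frac{2(d-1)}{d(d+2)}\,.
\]
Thus $a_*=a_d$, which proves the second claim.

\emph{Large $L$.} Since $\mu\le L+d$, it remains to exclude a sequence with $L\to\infty$ and $k/L\to0$. With $w=L(1-\omega_1)$ and $y=L(1-s)>0$ we have
\[
 LX=y-w\,,\qquad\phi=1+\frac s\cc\,(\av w-w)\,,\qquad W=\frac1{1+(k/L)^2(y-w)^2}\,.
\]
All moments of $w$ are bounded by Lemma \ref{lem:vM}\,b). Also $|\phi|\le C(1+w)$ and $\av{\phi^2}\ge\av\phi^2=1$. Suppose that $y$ is large. Then the region $w\le y/2$ contributes at least $y/(4(1+y^2))$ to $\av{(y-w)\phi^2W}$. The integrand is negative only for $w>y$, and this region contributes $O(y^{-2})$. This contradicts \eqref{neutral}, so $y$ is bounded.

We may therefore assume $y\to y_*$. Then $s\to1$ and $\phi\to\phi_*:=1+\frac{d-1}2-w$. By Lemma \ref{lem:vM}\,b), the first and third identities in \eqref{neutral} become
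\[
 \mathbb E[(y_*-w)\phi_*]=0\,,\qquad\mathbb E[(y_*-w)\phi_*^2]=0\,,
\]
where $w$ has the Gamma distribution with mean and variance $\frac{d-1}2$. Since $\mathbb E[\phi_*]=1$ and $\mathbb E[w\phi_*]=0$, the first equation gives $y_*=0$. The second then reads $\mathbb E[w\phi_*^2]=0$, which is false.
\end{proof}

\begin{lemma}\label{lem:unst}
If $D(\cdot,k)$ has no real zero for $0<k\le\gamma$, then {\rm(U)} holds.
\end{lemma}

\begin{proof}
The function $D(s,0)=\cc-(1-\theta)s$ has the simple zero
\[
 s_0=\frac\cc{1-\theta}=\frac1{\mm'(L)}=\frac{\mathrm dL_\mu}{\mathrm d\mu}>1\,.
\]
(In the language of relaxation systems, the subcharacteristic condition \cite{Liu} fails.) For $s=s_0$ we have $\phi M=\frac{\mathrm d}{\mathrm d\mu}(\mu M_{L_\mu e_1})$. The integrals of $1,\omega_1,\omega_1^2$ against $\mu M_{L_\mu e_1}$ are $\mu$, $L_\mu$ and $\mu-d+1$. Differentiating them gives $\av{X^2\phi}=1-s_0^2$, so that $\partial_kD(s_0,0)=i(s_0^2-1)$. The implicit function theorem yields a zero
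\[
 s(k)=s_0+i\,\frac{s_0^2-1}{1-\theta}\,k+O(k^2)\,,
\]
which lies in the upper half plane for small $k>0$. By \eqref{eig}, all zeros with $\Im s\ge0$ satisfy $k|s|\le\|B_{ke_1}\|$. By the argument principle, the number of zeros in the upper half plane is therefore constant for $0<k\le\gamma$. Now use \eqref{eig} with $k=\gamma$.
\end{proof}

\subsection*{The threshold -- proof of Theorem \ref{th:lin}}

For (S) it suffices that $B_k$ has no eigenvalue with $\Re z\ge0$ for $|k|\ge\gamma$. Indeed, each such $k$ then admits a time $T$ with $\|e^{TB_k}\|<1/2$, and this inequality persists in a neighbourhood of $k$. Compactness and Lemma \ref{lem:high} give exponential decay uniformly in $|k|\ge\gamma$. Parseval's identity then gives (S).

Let $\ell=\ell(2a_d,d)$. If $C_d$ is large, then $\gamma^2\ge C_d\,\mu L$ implies $\gamma^2\ge2a_dL$. Since $\mu\ge L$, it also implies $\gamma\ge R_d(1+L)$ when $L\ge\ell$. So part a) follows from Lemmas \ref{lem:high} and \ref{lem:low}. Part b) follows from Lemmas \ref{lem:neutral} and \ref{lem:unst}. Part c) follows from the statements for small $L$ in the same lemmas, because $a_d^2L_\mu^2/(\mu-d)\to a_d^2(d+2)=b_d$ as $\mu\to d+$. \qed

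\section{Small perturbations -- proof of Lemma \ref{lem:loc} and Theorem \ref{th:small}}\label{sec:small}

We use Moser's inequality \cite[Chapter 13]{Taylor}: if $\Theta$ is smooth, $\Theta(0)=0$ and $s\ge0$, then
\begin{equation}\label{moser}
 \|\Theta(u)\|_{H^s(\T^d)}\le C\big(\|u\|_{L^\infty}\big)\,\|u\|_{H^s(\T^d)}\,,
\end{equation}
with a constant involving only finitely many derivatives of $\Theta$.

The moments of \eqref{mild} form a closed equation for $U$. Since $G$ is smooth, it is solved for a short time $\tau(K)$ by Picard iteration in $\{U\in L^\infty:\ |J|\le\rho\le2K\}$. By \eqref{mild} and Lemma \ref{lem:vM}\,c),
\begin{equation}\label{Xbound}
 \|F(t)\|_\X\le\|F^\circ\|_\X+C(1-e^{-t})\sup_{s\le t}\big(1+\|\rho(s)\|_{L^\infty}\big)^{(d+1)/2}\,.
\end{equation}
This gives the short time bound and the continuation criterion. Mass conservation follows by integrating \eqref{mild}. The iteration also works in the algebra $H^m(\T^d)$. By \eqref{moser} and Gronwall's lemma, the $H^m_x$ norm stays finite as long as $\rho$ is bounded. This proves Lemma \ref{lem:loc}.

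From now on we write
\[
 u:=U-\overline U\,,\qquad\Gamma:=G(U)-G(\overline U)\,,\qquad\text{where }\overline U=(\mu,\overline J)\,,\quad|\overline J|\le\mu\,.
\]
The spatial averages satisfy
\begin{equation}\label{mean}
 \partial_t\overline F+\overline F=\mu M_{\overline J}+\overline\Gamma\,,\qquad
 \frac{\mathrm d}{\mathrm dt}\overline J=V(\overline J)+E\,,\qquad E:=\int_\Sd\omega\,\overline\Gamma\ud\omega\,.
\end{equation}
Here $V(J)=\varphi(|J|)J/|J|$ and $\varphi(r)=\mu\cc(r)-r$. The following lemma determines the limiting equilibrium in all our convergence results.

\begin{lemma}\label{lem:ode}
Let $J'=V(J)+E$ on $[0,T)$ with locally integrable $E$, and let $y=\big||J|-L_\mu\big|$. Then
\begin{equation}\label{length}
 \int_{t_0}^t|J'|\le y(t_0)+2\int_{t_0}^t|E|\,,\qquad0\le t_0\le t<T\,.
\end{equation}
If $T=\infty$ and $E\in L^1(0,\infty)$, then $J(t)$ tends to some $J_\infty\in\me(\mu)\cup\{0\}$, and the following holds.
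\begin{itemize}
\item[a)] Let $y(0)\le\eps$ and $|E(t)|\le\eps e^{-\lambda t}$, with $\eps$ small in terms of $d,\mu,\lambda$. Then $J_\infty\in\me(\mu)$, and $|J(t)-J_\infty|$ is bounded by $C\eps e^{-\nu t}$ if $\mu\ne d$, and by $C\eps(1+\eps^2t)^{-1/2}$ if $\mu=d$. The constants $C,\nu>0$ depend only on $d,\mu,\lambda$.
\item[b)] If $E$ decays exponentially, then $J(t)-J_\infty$ decays exponentially for $\mu\ne d$, and is $O(t^{-1/2})$ for $\mu=d$.
\item[c)] If $r_*:=\min\{|J(0)|,L_\mu\}>2\|E\|_{L^1}$, then $J_\infty\in\me(\mu)$, and the directions of $J_\infty$ and $J(0)$ differ by at most $2\|E\|_{L^1}/r_*$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:vM}\,a), $\varphi(r)=r(\mu/\mm(r)-1)$ has the sign of $L_\mu-r$ for $r>0$. Hence, almost everywhere,
\begin{equation}\label{y}
 y'\le-|V(J)|+|E|\,.
\end{equation}
Integration gives \eqref{length}. If $E\in L^1$, then $J'$ and $V(J)$ are integrable, so $J$ converges to a zero of $V$.

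a) By \eqref{y}, $y\le C\eps$ for all times. If $\mu\ne d$, then $\varphi'(L_\mu)<0$. So $|V(J)|\ge2\nu y$ for some $\nu\in(0,\lambda/2)$, and $y\le C\eps e^{-\nu t}$. If $\mu=d$, then $|V(J)|\ge\nu y^3$. For a large constant $A$, the function $A\eps(1+\eps^2t)^{-1/2}-\eps\lambda^{-1}e^{-\lambda t}$ is a supersolution of $y'=-\nu y^3+\eps e^{-\lambda t}$, and so it bounds $y$. In both cases we conclude by letting $t\to\infty$ in \eqref{length}.

b) If $J_\infty\in\me(\mu)$, apply a) from a late time on. Otherwise $\mu>d$ and $J_\infty=0$. Then $|J|'\ge-|E|$ for large $t$, and therefore $|J(t)|\le\int_t^\infty|E|$.

c) The derivative of $(L_\mu-|J|)_+$ is at most $|E|$, so $|J|\ge r_*/2$ for all times. Since $V(J)$ is parallel to $J$, the direction $J/|J|$ moves with speed at most $2|E|/r_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:small}]
All norms are those of $H^m_x$.

a) Let $g=F-\overline F$ and $\mathcal N=\Gamma-DG(\overline U)u$. Then $\overline{\mathcal N}=\overline\Gamma$, and $\|\mathcal N\|\le C\|g\|^2$ for $\|g\|\le1$. With $\La$ the linearization at $\mu M_{J_1}$,
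\[
 \partial_tg=\La g+\big(DG(\overline U)-DG(\mu,J_1)\big)u+\mathcal N-\overline{\mathcal N}\,.
\]
The source term has spatial average zero. As long as $\|g\|+|\overline J-J_1|\le\delta\le1$, its norm is at most $C\delta\|g\|$. For a small fixed $\delta$, property (S) and Gronwall's lemma then give
\[
 \|g(t)\|\le C\eps e^{-\lambda t/2}\,,\qquad\|\overline\Gamma(t)\|+|E(t)|\le C\eps^2e^{-\lambda t}\,,
\]
and \eqref{length} gives $|\overline J(t)-J_1|\le C\eps$. If $\eps_0$ is small compared with $\delta$, then by continuity the solution is global and these bounds hold for all times. Lemma \ref{lem:ode}\,a) gives the claimed rate for $\overline J-J_\infty$. The first equation in \eqref{mean} transfers it to $\overline F-\mu M_{J_\infty}$.

b) We use the usual bootstrap argument (compare \cite{GS}). By Lemma \ref{lem:high} and (U), among the eigenvalues of the $B_k$, $k\in\gamma\Z^d$, there is one, $z$, with maximal real part $\Lambda>0$. Let $k$ and $h$ be its wave vector and eigenfunction. We have $k\ne0$, since by \eqref{K} the eigenvalues of $B_0$ are $0$, $\theta-1$ and $-1$. Moreover $\|e^{t\La}\|\le Ce^{3\Lambda t/2}$.

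Let $f_1(t)=\eps\,\Re(e^{zt+ik\cdot x/\gamma}h)M$, with $h$ normalized so that $\|f_1(t)\|=\eps e^{\Lambda t}$. For small $\eps$, the datum $F^\circ=\mu M+f_1(0)$ is nonnegative and has mass $\mu$. The function $f=F-\mu M$ solves $\partial_tf=\La f+O(\|f\|^2)$. As long as $\|f(t)\|\le2\eps e^{\Lambda t}\le1$, Duhamel's formula gives
\[
 \|f(t)-f_1(t)\|\le C_1(\eps e^{\Lambda t})^2\,.
\]
Fix $\eta\le1/4$ with $4C_1\eta\le1$. By continuity this estimate holds until $\eps e^{\Lambda t}=2\eta$. At that time $\|F-\overline F\|\ge\eta$, because $\overline{f_1}=0$.
\end{proof}

\section{Large data -- proof of Theorem \ref{th:large}}\label{sec:large}

In this section $\gamma\ge1$, and constants $C$ depend only on $d$. With $\chi(\omega)=(1,\omega)$ define
\[
 \mathcal A_rg(x)=\int_\Sd\chi(\omega)\big(g(x-r\omega,\omega)-\overline g(\omega)\big)\ud\omega\,.
\]
By \eqref{mild},
\begin{equation}\label{u}
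 u(t)=u^f(t)+u^c(t):=e^{-t}\mathcal A_{\gamma t}F^\circ+\int_0^te^{-s}\mathcal A_{\gamma s}\Gamma(t-s)\ud s\,,
\end{equation}
and $|u^f|\le2Ke^{-t}$. We apply \eqref{fourier} with $A=1$ to each Fourier mode and use $H^d(\Sd)\subset C^1(\Sd)$. This gives
\begin{equation}\label{aver}
 \|\mathcal A_rg\|_{H^{\alpha+1/3}(\T^d)}\le Cr^{-1/3}\|g\|_{H^\alpha(\T^d;H^d(\Sd))}\,,\qquad\alpha\ge0\,.
\end{equation}
Pointwise bounds will come from the positive operator
\[
 \mathcal Tg(t,x)=\int_0^te^{-s}\int_\Sd g(t-s,x-\gamma s\omega)M_0\ud\omega\ud s\,,\qquad\mathcal T1\le1\,.
\]

\begin{lemma}\label{lem:T}
For $0\le\lambda\le1/2$ and $T>0$,
\[
 \sup_{t\le T}e^{\lambda t}\|\mathcal T^{2d}g(t)\|_{L^\infty}\le C\sup_{t\le T}e^{\lambda t}\|g(t)\|_{L^2}\,.
\]
\end{lemma}

\begin{proof}
By \eqref{fourier}, the mean over spheres of radius $\gamma s$ is a Fourier multiplier bounded by $C(s|n|)^{-1/3}$ at $n\in\Z^d\setminus\{0\}$. Since $\sum_{n\ne0}|n|^{-4d/3}<\infty$, the composition of $2d$ such means maps $L^2$ to $L^\infty$ with norm at most $C(1+\prod_js_j^{-1/3})$. This is integrable against $\prod_je^{-s_j/2}\ud s_j$.
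\end{proof}

Let $p=(d+1)/2$ and $q=p^{2d}$.

\begin{lemma}\label{lem:boot}
There is $C_2\ge1$, depending only on $d$, with the following property. Let $\Lambda\ge K$, $\delta:=C_2\Lambda^{2d}\gamma^{-1/3}$ and $4\delta\Lambda^q\le1$. If $\rho\le\Lambda$ on $[0,T]$, then on this interval
\begin{equation}\label{boot}
 \|u(t)\|_{L^2}\le4Ke^{-t/2}\,,\qquad\|u^c(t)\|_{L^2}\le4\delta Ke^{-t/2}\,,\qquad\rho\le C_2K^q\,.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:vM}\,c), the map $G$ from the convex set $\{|J|\le\rho\le\Lambda\}$ to $H^d(\Sd)$ has Lipschitz constant at most $C\Lambda^{2d}$. So \eqref{aver} gives
\[
 \sup_{t\le T}e^{t/2}\|u^c(t)\|_{L^2}\le\delta\sup_{t\le T}e^{t/2}\|u(t)\|_{L^2}\,.
\]
As $\delta\le1/2$, the first two estimates follow.

Since $\mu\le K$, we have $(\rho-3K)_+\le\min\{\Lambda,|u^c|\}$. Hence
\[
 \int_{\T^d}(\rho-3K)_+^{2q}\ud x\le\Lambda^{2q-2}(4\delta K)^2\le1\,.
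\]
The function $v=1+\rho$ therefore satisfies $\|v(t)\|_{L^{2q}}\le5K$, a bound which does not involve $\Lambda$. On the other hand $G(U)\le Cv^p$, so \eqref{mild} implies $v\le2K+C\mathcal T(v^p)$. By Jensen's inequality,
\[
 v^{p^j}\le CK^{p^j}+C\,\mathcal T\big(v^{p^{j+1}}\big)\,,\qquad0\le j<2d\,.
\]
Chaining these inequalities gives $v\le CK^q+C\mathcal T^{2d}(v^q)$. The last estimate in \eqref{boot} now follows from Lemma \ref{lem:T} with $\lambda=0$.
\end{proof}

\emph{Global existence.} Suppose that $\rho\le C_2K^q$ on $[0,t_0]$, which is true for $t_0=0$. By \eqref{Xbound}, $\|F\|_\X\le K_1:=CK^{pq}$ on this interval. By Lemma \ref{lem:loc}, the solution exists and satisfies $\rho\le\Lambda:=2K_1$ on $[0,t_0+\tau(K_1)]$. For this $\Lambda$, the hypothesis $4\delta\Lambda^q\le1$ is a condition of the form $\gamma\ge CK^N$. Under this condition Lemma \ref{lem:boot} restores the bound $\rho\le C_2K^q$ on the longer interval. By induction, $T_*=\infty$ and \eqref{boot} holds for all $t\ge0$.

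\emph{Convergence.} We now have $|\Gamma|\le C_K|u|$ pointwise. So \eqref{u} and \eqref{boot} give
\[
 |u|\le C_Ke^{-t/2}+C_K\mathcal T|u|\,.
\]
We iterate this inequality $2d$ times and use Lemma \ref{lem:T} with $\lambda=1/2$, obtaining $\|u(t)\|_{L^\infty}\le C_Ke^{-t/2}$. The function $F-\overline F$ solves
\begin{equation}\label{fluct}
 (\partial_t+\gamma\,\omega\cdot\nabla_x+1)(F-\overline F)=\Gamma-\overline\Gamma\,,
\end{equation}
and hence $\|F(t)-\overline F(t)\|_\X\le C_Ke^{-t/2}$. Since $\overline\Gamma$ and $E$ decay exponentially, Lemma \ref{lem:ode}\,b) and \eqref{mean} give the convergence of $\overline F$ with the claimed rates.

Let $F^\circ\in H^m_x$, so that $\|u^f(t)\|_{H^m}=O(e^{-t})$. If $\|u(t)\|_{H^\alpha}=O(e^{-t/2})$, then by \eqref{moser} and \eqref{aver} the same holds with $\min\{\alpha+1/3,m\}$ in place of $\alpha$. Starting from $\alpha=0$, we reach $\alpha=m$ in finitely many steps. Convergence in $H^m_x$ then follows from \eqref{fluct} and \eqref{mean}.

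\emph{The limit $\gamma\to\infty$.} The operators $\mathcal A_r:L^1(\Sd;L^2(\T^d))\to L^2(\T^d)$ are uniformly bounded. By \eqref{aver} and density, $\|\mathcal A_rF^\circ\|_{L^2}\to0$ as $r\to\infty$. Dominated convergence and \eqref{boot} show that
\[
 \|E\|_{L^1(0,\infty)}\le C_K\int_0^\infty\big(\|u^f\|_{L^2}+\|u^c\|_{L^2}\big)\ud t\to0\qquad\text{as }\gamma\to\infty\,.
\]
Lemma \ref{lem:ode}\,c) completes the proof. \qed

\section{Planar weak solutions -- proof of Theorem \ref{th:planar}}\label{sec:planar}

We write $x\in\T$ instead of $x_1$. Constants $C$ depend only on $d$ and $\mu$. The idea is that particles colliding at density $\rho\gg1$ are spread over a length at least of order $\min\{1,\gamma/\rho\}$ before they collide again. For large $\gamma$, high densities are thus reduced from one collision to the next.

For $g\in L^1(\Sd)$ and $r>0$, let $\pi_rg\in L^1(\T)$ be the density of the image of $g\ud\omega$ under $\omega\mapsto r\omega_1\in\T$. For integrable $g=g(x,\omega)$ we then have
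\begin{equation}\label{push}
 \int_\Sd g(x-r\omega_1,\omega)\ud\omega=\int_\T\pi_r[g(y,\cdot)](x-y)\ud y\,.
\end{equation}
The norm $[\,\cdot\,]_A$ in the next lemma is defined in \eqref{norm}.

\begin{lemma}\label{lem:push}
For $A\ge1$, $r>0$, $g\in C^1(\Sd)$ and $J\in\R^d$,
\[
 \Big\|\pi_rg-\int_\Sd g\ud\omega\Big\|_{L^1(\T)}\le C\Big(\frac Ar\Big)^{1/3}[g]_A\,,\qquad
 \int_\T(\pi_rM_J)^{5/4}\ud x\le C\Big(1+\frac{1+|J|}r\Big)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a function on $\T$ with $|\psi|\le1$. Then $\Phi(\tau)=\frac12\int_0^\tau(\psi(r\tau')-\overline\psi)\ud\tau'$ satisfies $|\Phi'|\le1$ and $|\Phi|\le C\|\psi\|_{L^1}/r$. By Lemma \ref{lem:osc},
\[
 \Big|\int_\T\psi\Big(\pi_rg-\int_\Sd g\ud\omega\Big)\ud x\Big|\le C\Big(\frac{A\|\psi\|_{L^1}}r\Big)^{1/3}[g]_A\,.
\]
This proves the first estimate. For the second, take $g=M_J$ and $A=1+|J|$, so that $[g]_A\le C$. Let $\psi$ be the indicator function of $\{\pi_rg>\lambda\}$, a set of measure at most $\min\{1,1/\lambda\}$. We obtain
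\[
 \int_{\{\pi_rg>\lambda\}}\pi_rg\ud x\le\min\Big\{1,\ C\Big(\frac{1+A/r}\lambda\Big)^{1/3}\Big\}\,.
\]
It remains to multiply by $\frac14\lambda^{-3/4}$ and to integrate over $\lambda>0$.
\end{proof}

Let $2\mu+1\le R\le\gamma$ and $T>0$. We shall estimate in terms of each other the two finite quantities
\[
 I=\int_0^T\!\!\int_\T|u|\ud x\ud t\,,\qquad I_R=\int_0^T\!\!\int_{\{\rho>R\}}\rho\ud x\ud t\,.
\]
At every point $(t,x)$ we have $[\chi\Gamma]_{1+\rho}\le C|u|$. For $\rho\le2\mu$ this holds because $G$ is smooth. For $\rho>2\mu$ it follows from Lemma \ref{lem:vM}\,c) and $\rho\le2|u|$. We use \eqref{push}, applying Lemma \ref{lem:push} where $\rho\le R$ and the trivial $L^1$ bound elsewhere. This gives
\[
 \|\mathcal A_r\Gamma\|_{L^1}\le C\Big(\frac Rr\Big)^{1/3}\|u\|_{L^1}+C\int_{\{\rho>R\}}\rho\ud x\,.
\]
Integrating the identity \eqref{u} in time, we arrive at
\begin{equation}\label{I}
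 I\le C+C(R/\gamma)^{1/3}I+CI_R\,.
\end{equation}

\begin{lemma}\label{lem:dense}
Let $0<\delta\le1$. If $R$ is large enough in terms of $d,\mu,\delta$, and $\gamma\ge R$, then $I_R\le H_0+C\delta I$. Here $H_0<\infty$ depends on $F^\circ$ but not on $T$.
\end{lemma}

\begin{proof}
There is a pointwise bound $G(U)\le G(\overline U)+aM_{J^*}$, with $(a,J^*)=(C|u|,0)$ where $\rho\le2\mu$, and $(a,J^*)=(\rho,J)$ elsewhere. In both cases $a\le C|u|$ and $|J^*|\le\rho$. In particular $\int_\T a\ud x\le C_0=C_0(d,\mu)$. Let $v=(\rho-\mu)_+$. By \eqref{mild} and \eqref{push},
\begin{equation}\label{v}
 v(t,x)\le e^{-t}\int_\Sd F^\circ(x-\gamma t\omega_1,\omega)\ud\omega+\int_0^te^{-s}Q_s(t-s,x)\ud s\,,
\end{equation}
where
\[
 Q_s(t,x)=\int_\T a(t,y)\,\pi_{\gamma s}[M_{J^*(t,y)}](x-y)\ud y\,.
\]
The function $\Psi(v)=v\log(1+\delta v^{1/4})$ is convex and increasing, with $\Psi(0)=0$. We apply Jensen's inequality to $\Psi$ and the measure $a\ud y/C_0$, whose mass is at most one. We then apply it to the logarithm and the probability density $\pi_{\gamma s}M_{J^*}$. Together with Lemma \ref{lem:push} this gives
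\begin{align*}
 \int_\T\Psi(Q_s)\ud x&\le\int_\T a\,\log\Big(1+\delta C_0^{1/4}\int_\T(\pi_{\gamma s}M_{J^*})^{5/4}\ud x\Big)\ud y\\
 &\le\int_\T a\,\log\Big(1+C\delta+C\delta\Big(\frac{1+\rho}{\gamma s}\Big)^{1/4}\Big)\ud y\,.
\end{align*}
The right hand side of \eqref{v} is a convex combination. We apply $\Psi$ and integrate over $(0,T)\times\T$. Then we extend the $s$-integration to $(0,\infty)$ and use the concavity of the logarithm once more, now for the measure $e^{-s}\ud s$. With $H_0=\iint\Psi(F^\circ/M_0)M_0\ud\omega\ud x$ the result is
\begin{equation}\label{entropy}
 \int_0^T\!\!\int_\T\Psi(v)\ud x\ud t\le H_0+\int_0^T\!\!\int_\T a\,\log\Big(1+C\delta+C\delta\Big(\frac{1+\rho}\gamma\Big)^{1/4}\Big)\ud x\ud t\,.
\end{equation}
All terms are finite, because $F$ has finite entropy.

Recall that $\gamma\ge R$. Where $\rho\le R$, the integrand on the right is at most $C\delta|u|$. Where $\rho>R$, it is at most $\rho\big(\frac14\log(\rho/R)+C\big)$. In the latter region $v=\rho-\mu\ge\rho/2$, so that
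\[
 \Psi(v)\ge(\rho-\mu)\log\big(\delta(\rho/2)^{1/4}\big)\ge\rho\Big(\frac14\log\rho+\log\delta-C\Big)\,.
\]
If $\frac14\log R\ge1+2C-\log\delta$, then on $\{\rho>R\}$ the integrand on the left of \eqref{entropy} exceeds the one on the right by at least $\rho$. This proves the lemma.
\end{proof}

We insert Lemma \ref{lem:dense} into \eqref{I}, and choose first $\delta$ small, then $R$ large, and then $\gamma_1$ large. These choices depend only on $d$ and $\mu$. For $\gamma\ge\gamma_1$ we obtain $I\le C(1+H_0)$ for all $T$, that is,
\[
 \int_0^\infty\|u(t)\|_{L^1}\ud t<\infty\,.
\]
Since $\|\Gamma\|_{L^1}\le C\|u\|_{L^1}$, the error $E$ in \eqref{mean} is integrable. By Lemma \ref{lem:ode}, $\overline J(t)\to J_\infty\in\me(\mu)\cup\{0\}$. Finally, by \eqref{mild} and dominated convergence,
\[
 \|F(t)-\mu M_{J_\infty}\|_{L^1}\le2\mu e^{-t}+C\int_0^te^{-(t-s)}\big(\|u(s)\|_{L^1}+|\overline J(s)-J_\infty|\big)\ud s\to0\,.
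\]
This completes the proof. \qed

\section{Blow-up -- proof of Theorem \ref{th:blow}}\label{sec:blow}

The mechanism is repeated focusing. If a small ball gains mass, then the inward flux across nearby spheres has been large. Particles colliding there are aimed precisely at the origin, and they fill a much smaller ball.

Let $r_0$ be so small that $T:=9r_0/\gamma\le1$ and $12r_0<\pi$, and suppose that $T_*>T$. On $[0,T]$ the moments are continuously differentiable and $G(U)\le C\rho$. By \eqref{mild} and Gronwall's lemma, $F(t)$ is supported in $\{|x|\le3r_0+\gamma t\}$. We may therefore regard $F$ as a solution on $\R^d$, and in this section $\mathrm dx$ is the unnormalized Lebesgue measure. By uniqueness and the $O(d)$ invariance of the problem on $\R^d$,
\[
 J(t,x)=-j(t,|x|)\,\frac x{|x|}\,,\qquad|j|\le\rho\,.
\]
The continuity equation $\partial_t\rho+\gamma\nabla_x\cdot J=0$ gives
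\begin{equation}\label{flux}
 \mathcal M(t,r):=\int_{|x|\le r}\rho(t,x)\ud x=\gamma|\Sd|r^{d-1}\int_0^tj(s,r)\ud s\,,\qquad r\le2r_0\,.
\end{equation}
We construct sequences $t_n\le T$, $r_n\le r_0$ and $\mathcal M_n>0$ with
\begin{equation}\label{ind}
 \max_{t\le t_n}\mathcal M(t,r_n)\ge\mathcal M_n\,.
\end{equation}
Let $t_0=5r_0/(2\gamma)$. If $2r_0\le|x|\le3r_0$ and $|\omega+x/|x||\le1/5$, then $|x+\gamma t_0\omega|\le r_0$. The first term in \eqref{mild} thus gives \eqref{ind} for $n=0$, with $\mathcal M_0>0$ depending only on $d$ and $\mu$.

Assume \eqref{ind}, and define
\[
 j_n=\frac{\mathcal M_n}{2\gamma|\Sd|(2r_n)^{d-1}}\,,\qquad
 \Omega_n=\{(s,x):\ 0\le s\le t_n,\ r_n\le|x|\le2r_n,\ j(s,|x|)\ge j_n\}\,.
\]
For $r_n\le r\le2r_n$, \eqref{flux} and \eqref{ind} show that $\int_0^{t_n}j_+(s,r)\ud s\ge\mathcal M_n/(\gamma|\Sd|r^{d-1})$. Since $t_n\le1$, the times with $j<j_n$ contribute at most half of this lower bound. Integrating in $r$ we get
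\begin{equation}\label{Omega}
 \int_{\Omega_n}\rho\ud x\ud s\ge\int_{\Omega_n}j\ud x\ud s\ge\frac{\mathcal M_nr_n}{2\gamma}\,.
\end{equation}
In particular $\Omega_n$ is not empty, and $\sup_{t\le T}\|\rho(t)\|_{L^\infty}\ge j_n$.

On $\Omega_n$, Lemma \ref{lem:vM}\,b) gives $\int|\omega+x/|x||^2M_J\ud\omega=2(1-\cc(j))\le C/j_n$. So at least half of the mass of $M_J$ lies in $\{|\omega+x/|x||\le C_3j_n^{-1/2}\}$, with $C_3=C_3(d)$. Set
\[
 r_{n+1}=4C_3r_nj_n^{-1/2}\,,\qquad t_{n+1}=t_n+3r_n/\gamma\,.
\]
Assume for the moment that $r_{i+1}\le r_i/2$ for all $i\le n$, which implies $t_{n+1}\le T$. For $(s,x)\in\Omega_n$ and $\omega$ as above,
\[
 |x+\gamma\tau\omega|\le r_{n+1}\quad\text{and}\quad s+\tau\le t_{n+1}\qquad\text{whenever }|x|\le\gamma\tau\le|x|+r_{n+1}/2\,.
\]
Keeping only these contributions in \eqref{mild} and using \eqref{Omega}, we obtain
\[
 \int_0^{t_{n+1}}\mathcal M(t,r_{n+1})\ud t\ge\frac1{2e}\cdot\frac{\mathcal M_nr_n}{2\gamma}\cdot\frac{r_{n+1}}{2\gamma}=:\mathcal M_{n+1}\,.
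\]
Since $t_{n+1}\le1$, this proves \eqref{ind} for $n+1$.

By these definitions, $j_{n+1}$ is a constant multiple of $r_n^2j_n^{d/2}$. Hence $Y_n:=r_n^2j_n$ satisfies
\[
 Y_{n+1}=c_4\,Y_n^2\,j_n^{(d-6)/2}\,,\qquad c_4=c_4(d,\gamma)>0\,.
\]
Let $Y_*=\max\{1,1/c_4,64C_3^2\}$. If $Y_n\ge Y_*$, then $j_n\ge Y_*$, because $r_n\le1$. This gives $r_{n+1}\le r_n/2$, as assumed above. Since $d\ge6$, it also gives $Y_{n+1}\ge Y_n$. Now $Y_0$ is a constant multiple of $r_0^{3-d}$, so $Y_0\ge Y_*$ for small $r_0$. The construction then continues for all $n$, and $j_n\ge r_n^{-2}\to\infty$. This contradicts the boundedness of $\rho$ on $[0,T]$. \qed

\appendix
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}
\section*{Appendix A: The von Mises distribution}

We use the notation \eqref{coeff}, \eqref{basis}, with $\mu=\mm(L):=L/\cc(L)$ for $L>0$. For $A\ge1$ and $g\in C^1(\Sd)$ let
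\begin{equation}\label{norm}
 [g]_A:=\|g\|_{L^1}+A^{-1/2}\|\nabla_\omega g\|_{L^1}+A^{-(d-1)/2}\|g\|_{L^\infty}\,.
\end{equation}
This norm is nonincreasing in $A$. Most of the following facts are classical (see, e.g., \cite{DFL,FL,MSW}).

\begin{lemma}\label{lem:vM}
\begin{itemize}
\item[a)] For $L>0$ we have $\av{\omega_j^2}=1/\mm$ for $j\ge2$, $1-\theta=\cc\,\mm'$, and $0<\mm'<1$. The function $\mm$ is even and analytic near $0$, with $\mm(L)=d+L^2/(d+2)+O(L^4)$.
\item[b)] Let $w=L(1-\omega_1)$. As $L\to\infty$, the density of $w$ under $M\mathrm d\omega$ converges to the Gamma density with shape parameter $\frac{d-1}2$, in $L^1((1+w)^n\mathrm dw)$ for every $n$. In particular, $\beta$ and each moment $\av{w^n}$ are bounded uniformly in $L\ge0$.
\item[c)] $[\xi_j\xi_lM]_{1+L}\le C(d)$ for $0\le j,l\le d$. In particular, $[M_J]_{1+|J|}\le C$ and $M_J\le C(1+|J|)^{(d-1)/2}$.
\end{itemize}
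\end{lemma}

\begin{proof}
a) The integral of $(\omega_j\partial_1-\omega_1\partial_j)(\omega_jM)$ over the sphere vanishes, so $L\av{\omega_j^2}=\cc$. Hence $\cc'=\sigma^2=1-\cc^2-(d-1)\cc/L$. This gives $\cc\,\mm'=1-\theta$ and the Riccati equation
\[
 L\mm'=d\,\mm-\mm^2+L^2\,.
\]
The expansion follows from this equation, since $\cc$ is odd and analytic with $\cc'(0)=1/d$. The function $g=\mm-L$ satisfies $g(0)=d$, and
\[
 Lg'=g(d-g)+L(d-1-2g)\,,\qquad L\mm''=(d-1-2\mm)\mm'+2L\,.
\]
At a point with $g=\frac{d-1}2$ we would have $g'>0$, so $g>\frac{d-1}2$ everywhere. Where $\mm'=0$ we have $\mm''>0$. Where $\mm'=1$ we have $L\mm''=d-1-2g<0$. As $0<\mm'<1$ for small $L$, this remains true for all $L>0$.

b) Up to a constant depending only on $d$, the image of $\mathrm d\omega$ under $w$ is
\[
 L^{-(d-1)/2}\big(w(2-w/L)\big)^{(d-3)/2}\ud w\,,\qquad0<w<2L\,,
\]
and $M$ is proportional to $e^{-w}$. We use dominated convergence on $w<L$. The contribution of $w>L$ is exponentially small. Finally, $\beta^2$ is the variance of $w$, so $\beta^2\to\frac{d-1}2$.

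c) By compactness we may assume $L\ge1$. The computation in b) shows that $M\le CL^{(d-1)/2}e^{-w}$. We have $\xi_1=(\av w-w)/\beta$, and $\xi_j=(L/\cc)^{1/2}\omega_j$ for $j\ge2$. Moreover $L(1-\omega_1^2)\le2w$ and $|\nabla_\omega w|^2\le2Lw$. Therefore
\[
 |\xi_j|+L^{-1/2}|\nabla_\omega\xi_j|+L^{-1/2}|\nabla_\omega\log M|\le C(1+w)\,,\qquad 0\le j\le d\,,
\]
and the claim follows from the moment bounds.
\end{proof}

\setcounter{section}{2}\setcounter{theorem}{0}\setcounter{equation}{0}
\section*{Appendix B: An averaging lemma for concentrated distributions}

\begin{lemma}\label{lem:osc}
Let $\Phi:\R\to\mathbb C$ be Lipschitz continuous with $|\Phi'|\le1$ and $|\Phi|\le\eps$. Then for all $e\in\Sd$, $A\ge1$ and $g\in C^1(\Sd)$,
\[
 \Big|\int_\Sd g(\omega)\,\Phi'(e\cdot\omega)\ud\omega\Big|\le C(A\eps)^{1/3}[g]_A\,,
\]
where $C$ depends only on $d$. In particular, for $0\ne k\in\R^d$,
\begin{equation}\label{fourier}
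 \Big|\int_\Sd g(\omega)\,e^{-ik\cdot\omega}\ud\omega\Big|\le C\Big(\frac A{|k|}\Big)^{1/3}[g]_A\,.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $A\eps\le1$. Let $v=\nabla_\omega(e\cdot\omega)=e-(e\cdot\omega)\omega$. Let $\zeta$ be a smooth cutoff with values in $[0,1]$, which vanishes for $|v|\le\eta$, equals one for $|v|\ge2\eta$, and satisfies $|\nabla_\omega\zeta|\le C/\eta$. The set $\{|v|\le2\eta\}$ has measure at most $C\eta^{d-1}$. In the integral of $\zeta g\Phi'$ we write
\[
 \Phi'(e\cdot\omega)=|v|^{-2}\,v\cdot\nabla_\omega\big[\Phi(e\cdot\omega)\big]
\]
and integrate by parts. Since $|\nabla_\omega\cdot(\zeta v/|v|^2)|\le C\eta^{-2}$, we obtain
\[
 \Big|\int_\Sd g\,\Phi'(e\cdot\omega)\ud\omega\Big|\le C\eta^{d-1}\|g\|_{L^\infty}+\frac{C\eps}\eta\|\nabla_\omega g\|_{L^1}+\frac{C\eps}{\eta^2}\|g\|_{L^1}\,.
\]
The choice $\eta=A^{-1/2}(A\eps)^{1/3}$ proves the first claim. For \eqref{fourier} take $e=k/|k|$ and $\Phi(\tau)=ie^{-i|k|\tau}/|k|$.
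\end{proof}

\end{document}
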